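\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{open}[proposition]{Open problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZM}{\mathcal{Z}_M}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{On expansions for multi-input nonlinear systems: \\ weak-norm error estimates and convergence}
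\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The state of an analytic control-affine system can be represented by Sussmann's infinite product or by the Magnus expansion in the interaction picture. With one input, the truncation errors are known to be controlled by the primitive of the input. With several inputs, the known estimates involve its $L^1$ norm, and so does the recent proof of convergence of Sussmann's product.

First, we identify a quantity $\rho$ which replaces the primitive for any number of inputs. It is dominated by every rough path norm. Up to a constant, its smallness is necessary for all analytic systems of a given size to have a solution.

Second, we prove that Sussmann's product converges as soon as time and $\rho$ are small, for a class of Hall sets containing Sussmann's original ones. This covers Brownian inputs. We show that the same statement is false for the Lyndon basis.

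Third, we prove error estimates at every order in terms of $\rho$, for the Magnus expansion and for all Hall sets, with an explicit dependence on the order.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

We consider the control-affine system
\begin{equation} \label{eq:syst}
 \dot x(t) = f_0(x(t)) + \sum_{i=1}^q u_i(t) f_i(x(t))
 \quad \text{and} \quad x(0) = p,
\end{equation}
where the vector fields are analytic. We denote its solution by $x(t;u,p)$ and set $U(t) := \int_0^t u$. Sussmann's infinite product and the Magnus expansion in the interaction picture both express this solution through Lie brackets of the $f_i$. Their range of application depends on the norm in which the input has to be measured.
\begin{itemize}
 \item \textbf{Control theory.} Obstructions to small-time local controllability are obtained by showing that a signed term of the expansion dominates the remainder. The signed terms are weak norms of the input, so one needs remainders of the same nature. See \cite{BM1,BM2} for one input and \cite{Gh} for several.
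 \item \textbf{Stochastic and rough differential equations.} The path $U$ then has infinite length, and statements which require $\|u\|_{L^1}$ to be small do not apply.
\end{itemize}

\subsection{Short historical survey}

\subsubsection{Error estimates}

Beauchard, Le Borgne and Marbach proved in \cite[Section 6]{BLM} that both expansions, truncated at order $M$ with respect to the input, have an error $O(\|u\|_{L^1}^{M+1})$. For $q = 1$, they obtained in \cite[Section 7]{BLM} the much better bound
\begin{equation} \label{eq:old}
 C_M \left( |U(t)|^{M+1} + \int_0^t |U|^{M+1} \right),
\end{equation}
with an unspecified constant $C_M$. For Sussmann's product, they assume that $X_1$ is the minimal element of the Hall set, and the first term is then absent. They also showed that \eqref{eq:old} fails for two inputs, and suggested that a bound using the primitive of only one of them should hold \cite[Section 7.5]{BLM}.

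\subsubsection{Convergence}

The Magnus expansion diverges for some analytic vector fields \cite[Section 5.2.3]{BLM}. Sussmann proved in \cite{Su} that his product converges locally for bilinear systems. The analytic case was left open in \cite[Section 5.4.3]{BLM}. It was settled in 2026 by Le Borgne and Marbach \cite[Theorem 1.1]{LM}: for every Hall set, the product converges when time and $\|u\|_{L^1}$ are small. To our knowledge, this is the best available convergence result.

\subsubsection{Rough inputs}

At a fixed order, error estimates for the usual Magnus expansion in terms of rough path norms are classical (see e.g.\ \cite{Ba}). Convergence criteria for stochastic Taylor series are given in \cite{BA,BZ}, under growth conditions on the vector fields. Iterated integrals indexed by trees, which are our main tool, were studied for rough paths by Gubinelli \cite{Gu} and Boedihardjo \cite{Bo}. We are not aware of a convergence result for Sussmann's product with such inputs.

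\subsection{Main goals and organization of this article}

Our results are expressed with the function
\begin{equation*}
 \rho(t) := \sup_\theta |U^\theta(t)|^{1/|\theta|}.
\end{equation*}
Here $\theta$ ranges over rooted trees with vertices labeled by $1, \dotsc, q$, and $U^\theta$ is the associated iterated integral of the input. Sections \ref{sec:formal} and \ref{sec:tools} contain definitions and tools. We then prove the following.
\begin{itemize}
 \item In Section \ref{sec:trees}, we show that \textbf{$\rho$ is the multi-input substitute for $|U|$}. It equals $|U|$ when $q = 1$. It is bounded by the $L^1$ norm, by the mixed norm $2\|U_1\|_{L^\infty} + \sum_{i \geq 2} \|u_i\|_{L^1}$, by the $W^{-s,\infty}$ norms for $s < \frac12$ and by all rough path norms (Proposition \ref{prop:compare}). No weaker quantity ensures, uniformly in the dimension, that solutions exist (Proposition \ref{prop:necessary}).

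 \item In Section \ref{sec:conv}, we prove that \textbf{Sussmann's product converges when time and $\rho$ are small}, for the Hall sets which we call tame (Theorem \ref{thm:conv}). These include Sussmann's length-compatible sets and those of \cite[Section 7.4]{BLM}. The error at order $M$ is at most
 \begin{equation*}
  C^{M+1} \left( \rho(t)^{M+1} + \int_0^t \rho^{M+1} \right).
 \end{equation*}
 For these sets, this improves on \cite{LM} and extends to rough paths and Brownian motion (Corollary \ref{cor:rough}).

 \item In the same section, we \textbf{disprove this convergence for general Hall sets}. For the Lyndon basis, the product diverges for some scalar inputs which are arbitrarily small in $W^{-s,\infty}$ for every $s > 0$ (Proposition \ref{prop:lyndon}). We do not determine the exact class of Hall sets for which convergence holds.

 \item In Section \ref{sec:errors}, we extend \eqref{eq:old} to \textbf{any number of inputs and every Hall set}, with $|U|$ replaced by $\rho$ and $C_M = (C(M+1))^{M+1}$ (Theorem \ref{thm:errors}). The same bound holds for the Magnus expansion, for which this growth is optimal, and yields an approximate direct representation of the state.
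\end{itemize}

\section{Formal expansions and tree integrals} \label{sec:formal}

\subsection{Notations}

Let $q \geq 1$, $T > 0$ and $u \in L^1((0,T);\C^q)$. We set $u_0 := 1$ and $\|u\|_{L^1} := \sum_{i \geq 1} \|u_i\|_{L^1}$.

\subsubsection{Vector fields}

We endow $\C^d$ with the maximum norm and denote by $D_r$ the open polydisc of radius $r$ centered at $0$. We write $[f,g] := (Dg)f - (Df)g$, we denote by $e^g$ the time-one flow of $g$, and we set
\begin{equation*}
 \|g\| := \sup_{D_{1/2}} \max \{ |g|, |Dg| \}.
\end{equation*}

\begin{definition}[Normalized system]
 System \eqref{eq:syst} is \emph{normalized} when $f_0, \dotsc, f_q : D_1 \to \C^d$ are holomorphic and bounded by $1$. The dimension $d$ is arbitrary.
\end{definition}

Real-analytic vector fields extend holomorphically to some $D_r$, with some bound $F$. Dividing the state by $r$ and multiplying time by $F/r$ gives a normalized system. Our results therefore apply to all analytic systems, with constants which also depend on $F$ and $r$.

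\subsubsection{Hall sets and Sussmann's product}

Let $X := \{X_0, \dotsc, X_q\}$ and let $\Br(X)$ be the free magma over $X$. For $b \in \Br(X)$, we denote by $|b|$ its length, by $n_0(b)$ the number of occurrences of $X_0$, by $n(b) := |b| - n_0(b)$ the number of other letters, and by $f_b$ the corresponding Lie bracket of the $f_i$. Let $\ad_a(c) := (a,c)$. Each $b \notin X$ has a unique \emph{reduced form} $b = \ad_a^m(c)$, with $m \geq 1$ maximal.

\begin{definition}[Hall set]
 A \emph{Hall set} is a totally ordered set $\B$, with $X \subset \B \subset \Br(X)$, such that:
 \begin{itemize}
  \item $(a,c) \in \B$ iff $a, c \in \B$, $a < c$, and either $c \in X$ or $c = (c',c'')$ with $c' \leq a$;
  \item $a < (a,c)$ whenever $(a,c) \in \B$.
 \end{itemize}
 It is \emph{length-compatible} when $a < c$ implies $|a| \leq |c|$.
\end{definition}

Hall sets have the Lazard elimination property \cite[Corollary 1.1]{Vi}. If $b_1 < \dotsb < b_k$ are the elements of $\B$ of length at most some $L$, then
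\begin{equation} \label{eq:lazard}
 b_j \in Y_{j-1}, \quad \text{where} \quad Y_0 := X, \quad
 Y_j := \{ \ad_{b_j}^m(c) ;\ m \in \N,\ c \in Y_{j-1} \setminus \{b_j\} \}.
\end{equation}
The coordinates of the second kind are $\xi_{X_i}(t,u) := \int_0^t u_i$ and, for $b = \ad_a^m(c)$ in reduced form, $\xi_b(t,u) := \frac{1}{m!} \int_0^t \xi_a^m \dot \xi_c$. By \cite{Su} and \cite[Section 2.5]{BLM}, the formal series $S$ such that $\dot S = S \sum_{i=0}^q u_i X_i$ and $S(0) = 1$ is
\begin{equation} \label{eq:formal}
 S(t) = \overset{\leftarrow}{\prod_{b \in \B}} \exp(\xi_b(t,u) b),
\end{equation}
where $b$ decreases from left to right. For $J \subset \B$, we study the composition of flows
\begin{equation*}
 \Pi_J(t,u) := \overset{\rightarrow}{\prod_{b \in J}} e^{\xi_b(t,u) f_b},
\end{equation*}
where $b$ increases from left to right. Infinite products are limits along the net of finite subsets of $J$. We set $\B^M := \{ b \in \B ;\ n(b) \leq M \}$. Note that $\B^0 = \{X_0\}$.

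\subsubsection{Magnus expansion in the interaction picture}

Let $\ZM(t,f,u)$ be the sum of the first $M$ terms of the Magnus series on $[0,t]$ of the time-dependent vector field $s \mapsto \sum_{i \geq 1} u_i(s) (e^{(t-s)f_0})_* f_i$. Its $k$-th term is an integral of brackets of length $k$, and is homogeneous of degree $k$ in $u$. For a normalized system and $t \leq \frac{1}{16}$, it is holomorphic on $D_{1/2}$. We only use one other property, proved in \cite[Sections 4.3 and 4.4]{BLM}: for fixed $M$, $t$, $u$ and $p \in D_{3/8}$,
\begin{equation} \label{eq:magnus-jet}
 x(t;zu,p) = e^{\ZM(t,f,zu)} e^{t f_0} p + O(z^{M+1}) \quad \text{as } z \to 0.
\end{equation}

\subsection{Tree integrals}

A \emph{tree} $\tau$ is a finite rooted tree whose vertices $v$ carry labels $i(v) \in \{0, \dotsc, q\}$. We speak of \emph{drift} vertices for the label $0$ and of \emph{control} vertices otherwise. Their numbers are $n_0(\tau)$ and $n(\tau)$, and $|\tau| := n_0(\tau) + n(\tau)$. A \emph{control tree} has no drift vertex. We denote by $\tau_v$ the subtree made of $v$ and its descendants, and we set
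\begin{equation*}
 \tau! := \prod_{v} |\tau_v|, \qquad
 h_0(\tau) := \prod_{v \text{ drift}} n_0(\tau_v), \qquad
 h(\tau) := \prod_{v \text{ control}} n(\tau_v).
\end{equation*}

\begin{definition}[Tree integrals]
 For $0 \leq s \leq t \leq T$, we define
 \begin{equation} \label{eq:def-tree}
  U^\tau(s,t) := \int \prod_{v} u_{i(v)}(s_v) \dd s_v
  \quad \text{and} \quad U^\tau(t) := U^\tau(0,t).
 \end{equation}
 The integral ranges over the families of times $s_v \in (s,t)$ such that $s_w < s_v$ whenever $w$ is a child of $v$.
\end{definition}

If the root has label $i$ and its children carry the subtrees $\tau_1, \dotsc, \tau_m$, then
\begin{equation} \label{eq:rec}
 U^\tau(t) = \int_0^t U^{\tau_1} \dotsb U^{\tau_m} u_i.
\end{equation}
By induction, if $|u_i| \leq \mu$ for all the labels $i$ of $\tau$, then
\begin{equation} \label{eq:L1}
 |U^\tau(t)| \leq \frac{1}{\tau!} \left( \int_0^t \mu \right)^{|\tau|},
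\end{equation}
with equality when these $u_i$ all equal $\mu$.

\begin{definition}[Size of the input]
 For $t \in [0,T]$ and $n \geq 1$, we set
 \begin{equation*}
  \rho(t) := \sup_{\theta \text{ control tree}} |U^\theta(t)|^{1/|\theta|}, \qquad
  \bar\rho := \sup_{[0,T]} \rho, \qquad
  R_n(t) := \left( \rho(t)^n + \int_0^t \rho^n \right)^{1/n}.
 \end{equation*}
\end{definition}

The function $\rho$ is measurable, bounded by \eqref{eq:L1}, and homogeneous of degree one in $u$. For $t \leq 1$, H\"older's inequality gives
\begin{equation} \label{eq:R}
 R_n \leq 2 \bar\rho, \qquad
 R_n \leq 2 R_N \ \text{ if } n \leq N, \qquad
 R_n^n \leq \bar\rho^{\,n-N} R_N^N \ \text{ if } n \geq N.
\end{equation}

Coordinates of the second kind are tree integrals (see \cite{Mu} for this point of view). Let $\tau(X_i)$ be a single vertex labeled $i$. Let $\tau((a,c))$ be obtained from $\tau(c)$ by attaching $\tau(a)$ to its root. The root of $\tau(b)$ thus carries the last letter of $b$. For all $b \in \Br(X)$, we define $\sigma_b$ by $\sigma_{X_i} := 1$ and $\sigma_b := m!\, \sigma_a^m \sigma_c$ in reduced form, and we set $\alpha_b := \sigma_b\, \tau(b)!$. An induction based on \eqref{eq:rec} gives
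\begin{equation} \label{eq:xi-tree}
 \alpha_b\, \xi_b(t,u) = \tau(b)!\; U^{\tau(b)}(t)
 \quad \text{and} \quad
 \frac{\alpha_b}{|b|} = m!\, \alpha_a^m \frac{\alpha_c}{|c|}.
\end{equation}

\subsection{Tame Hall sets}

\begin{definition}[Tame Hall set]
 A Hall set $\B$ is \emph{$K$-tame} when $h(\tau(b)) \leq K^{|b|}$ for every $b \in \B$.
\end{definition}

\begin{lemma} \label{lem:tame}
 Let $\ell$ denote either $|\cdot|$ or $n(\cdot)$. Assume that $\ell(a) \leq \ell(c)$ for each $(a,c) \in \B$ whose last letter is not $X_0$. Then $\B$ is $8$-tame.
\end{lemma}

\begin{proof}
 Let $\tau = \tau(b)$ with $b \in \B$, let $v$ be a control vertex and $w$ a child of $v$. The edge between them comes from a sub-bracket $(a,c) \in \B$ of $b$. One has $\tau(a) = \tau_w$, and $\tau(c)$ is a part of $\tau_v \setminus \tau_w$ with root $v$. Hence $\ell(\tau_w) \leq \ell(\tau_v)/2$.

 For $k \geq 1$, the control vertices such that $2^k \leq \ell(\tau_v) < 2^{k+1}$ thus have disjoint subtrees, so there are at most $2^{-k}|b|$ of them. Therefore $\log_2 h(\tau) \leq \sum_{k \geq 1} (k+1) 2^{-k} |b| = 3|b|$.
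\end{proof}

\begin{example}
 Lemma \ref{lem:tame} applies in each of the following cases.
 \begin{itemize}
  \item $\B$ is length-compatible, as in \cite{Su}.
  \item The function $n(\cdot)$ is nondecreasing on $\B \setminus \{X_0\}$, as for the basis $\B^\star$ of \cite{BM1}.
  \item $q = 1$ and $X_1$ is minimal. Then $X_1$ is the only element of $\B$ whose last letter is $X_1$.
 \end{itemize}
\end{example}

\section{Technical tools about vector fields and flows} \label{sec:tools}

\subsection{Estimates for Lie brackets}

Up to the constants and the choice of norms, the next lemma is the main estimate of \cite{LM}. The idea of following a generating function along the Lazard elimination is theirs. We give a short proof because we need a constant which does not depend on $d$.

\begin{lemma} \label{lem:brackets}
 Let $A := 8e(q+1)$. For every Hall set and every normalized system,
 \begin{equation*}
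  \sum_{b \in \B} \frac{\|f_b\|}{\alpha_b A^{|b|}} \leq 1.
 \end{equation*}
\end{lemma}

\begin{proof}
 Let $\pi_{X_i} := 1$, $\pi_{(a,c)} := (|a|+|c|) \pi_a \pi_c$ and $w_b := |b| \pi_b / \alpha_b$.

 \step{Step 1: Bound for a single bracket.}
 We use Nagumo's norms $[g]_k := \sup_{D_1} (1-|x|)^k |g(x)|$. Cauchy's inequality on discs of radius $(1-|x|)/(k+1)$ gives $[Dg]_{k+1} \leq e(k+1)[g]_k$. By induction, $[f_b]_{|b|-1} \leq e^{|b|-1} \pi_b$. Hence $\|f_b\| \leq (2e)^{|b|} |b| \pi_b$, and it suffices to prove that $\sum_{b \in \B} w_b (4q+4)^{-|b|} \leq 1$.

 \step{Step 2: One elimination.}
 By \eqref{eq:xi-tree}, one has $w_{X_i} = 1$ and, in reduced form,
 \begin{equation*}
  w_{\ad_a^m(c)} = \binom{|c|/|a| + m}{m} w_a^m w_c.
 \end{equation*}
 We use the notations of \eqref{eq:lazard}. Let $z_0 := 1/(2q+2)$ and
 \begin{equation*}
  \varepsilon_j := w_{b_j} z_{j-1}^{|b_j|}, \qquad
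  z_j := z_{j-1} (1+\varepsilon_j)^{-1/|b_j|}, \qquad
  G_j := \sum_{c \in Y_j} w_c z_j^{|c|}.
 \end{equation*}
 If $c \in Y_{j-1} \setminus \{b_j\}$, then $c$ is a letter or its left factor is one of $b_1, \dotsc, b_{j-1}$. So $\ad_{b_j}^m(c)$ is in reduced form for $m \geq 1$, and the binomial series gives
 \begin{equation*}
  \sum_{m \geq 0} w_{\ad_{b_j}^m(c)} z_j^{|c| + m|b_j|}
  = w_c z_j^{|c|} \left( 1 - \frac{\varepsilon_j}{1+\varepsilon_j} \right)^{-1-|c|/|b_j|}
  = (1+\varepsilon_j) w_c z_{j-1}^{|c|}.
 \end{equation*}
 Thus $G_j \leq (1+\varepsilon_j)(G_{j-1} - \varepsilon_j)$, which implies $1 - G_j \geq (1+\varepsilon_j)(1 - G_{j-1})$.

 \step{Step 3: Conclusion.}
 Since $G_0 = \frac12$ and $G_k \geq 0$, we get $\prod_j (1+\varepsilon_j) \leq 2$. Hence $z_j \geq z_0/2$ for all $j$, and $\sum_j w_{b_j} (z_0/2)^{|b_j|} \leq \sum_j \varepsilon_j \leq 1$. We conclude by letting $L \to +\infty$.
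\end{proof}

\subsection{Infinite products of flows}

The following lemma is a variant of a criterion of \cite[Section 5.4.3]{BLM}.

\begin{lemma} \label{lem:prod}
 Assume that $\sum_{b \in J} |\xi_b(t,u)| \|f_b\| \leq \frac18$. Then, for each $J' \subset J$, the product $\Pi_{J'}(t,u)$ converges uniformly on $D_{3/8}$, takes its values in $D_{1/2}$, and
 \begin{equation} \label{eq:tail}
  |\Pi_J(t,u) p - \Pi_{J'}(t,u) p| \leq 2 \sum_{b \in J \setminus J'} |\xi_b(t,u)| \|f_b\|.
 \end{equation}
\end{lemma}

\begin{proof}
 In a finite product, the trajectory of $p \in D_{3/8}$ has length at most $\frac18$, so it stays in the convex set $D_{1/2}$. By Gr\"onwall's lemma, deleting the factor $b$ changes its endpoint by at most $e^{1/8} |\xi_b| \|f_b\|$. This gives \eqref{eq:tail} for finite sets, then the Cauchy property of the net, then \eqref{eq:tail} in general.
\end{proof}

\begin{lemma} \label{lem:ident}
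 Let $\B$ be any Hall set. Assume that the system is normalized and that
 \begin{equation} \label{eq:summable}
  \sum_{b \in \B} 2^{|b|} \|\xi_b(\cdot,u)\|_{L^\infty(0,T)} \|f_b\| \leq \frac18.
 \end{equation}
 Then, for $p \in D_{3/8}$, the solution to \eqref{eq:syst} exists on $[0,T]$ and $x(t;u,p) = \Pi_\B(t,u) p$.
\end{lemma}

\begin{proof}
 For $|z| < 2$, let $P(t,z)$ be the product $\Pi_\B(t,u) p$ in which each $f_i$, including $f_0$, is replaced by $z f_i$. By \eqref{eq:summable} and \eqref{eq:tail}, the convergence is uniform in $(t,z)$. So $P$ is continuous, holomorphic in $z$, and takes its values in $D_{1/2}$.

 For small $z$, the solution $y(t,z)$ to $\dot y = z \sum_{i=0}^q u_i f_i(y)$ with $y(0) = p$ exists on $[0,T]$ and is holomorphic in $z$. Replace $X_i$ by the differential operator $z f_i$ in \eqref{eq:formal}, apply both sides to the identity map, and evaluate at $p$. By Picard iteration, the left-hand side gives the Taylor series of $y(t,\cdot)$ at $0$.

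 The right-hand side gives the Taylor series of $P(t,\cdot)$. Indeed, the factors with $|b| > k$ contribute $O(z^{k+1})$ by \eqref{eq:tail}, and the function $\varphi \circ e^{g_1} \circ \dotsb \circ e^{g_m}$ expands as $\exp(g_m) \dotsb \exp(g_1) \varphi$. Hence $P = y$ for small $z$, which means that
 \begin{equation*}
  P(t,z) = p + z \int_0^t \sum_{i=0}^q u_i(s) f_i(P(s,z)) \dd s.
 \end{equation*}
 Both sides are holomorphic for $|z| < 2$, so this equality holds at $z = 1$.
\end{proof}

\subsection{Truncated logarithm of a near-identity map}

Estimates of the following type go back to Neishtadt \cite{Ne} and to Benettin and Giorgilli \cite{BG}. Our proof uses the interpolating vector fields of Gelfreich and Vieiro \cite{GV}.

\begin{lemma} \label{lem:log}
 Let $M \geq 1$, $N := M+1$, $\beta > 0$ and $z_1 := 1/(16 N \beta)$. Let $\Psi_z(p)$ be holomorphic for $|z| < z_1$ and $p \in D_{1/4}$, with $|\Psi_z(p) - p| \leq \beta |z|$. Let $Z(z) = \sum_{k=1}^M z^k Z_k$, where the $Z_k$ are holomorphic vector fields on $D_{1/4}$. Assume that $\Psi_z(p) = e^{Z(z)} p + O(z^N)$ for each $p \in D_{1/4}$. Then, for $|z| < z_1/8$,
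 \begin{equation*}
  |Z(z)| \leq 4 \beta |z| \ \text{ on } D_{3/16}
  \quad \text{and} \quad
  |\Psi_z - e^{Z(z)}| \leq (8|z|/z_1)^N \ \text{ on } D_{5/32}.
 \end{equation*}
\end{lemma}

\begin{proof}
 The first $M$ iterates of $\Psi_z$ map $D_{3/16}$ into $D_{1/4}$. Let $\Delta \varphi := \varphi \circ \Psi_z - \varphi$. On $D_{3/16}$, we define
 \begin{equation*}
  Y(z) := \sum_{j=1}^M \frac{(-1)^{j-1}}{j} \Delta^j \mathrm{Id}.
 \end{equation*}
 On power series in $z$, the operator $\Delta$ raises the order by one, and $1 + \Delta = \exp(Z(z))$ modulo $z^N$. Taking logarithms gives $Y(z) = Z(z) + O(z^N)$.

 The map $\Delta^j \mathrm{Id} = \Delta^{j-1}(\Psi_z - \mathrm{Id})$ is bounded by $2^{j-1} \beta z_1$ and vanishes to order $j$ at $z = 0$. By Schwarz's lemma, it is bounded by $2^{j-1} \beta z_1 (|z|/z_1)^j$. So $|Y(z)| \leq \beta z_1/2$ for $|z| = z_1/4$, and Cauchy's inequality gives $|Z_k| \leq \frac12 \beta z_1 (4/z_1)^k$.

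 For $|z| < z_1/8$, this yields $|Z(z)| \leq 4\beta|z| \leq \frac{1}{64}$, so $e^{Z(z)}$ is defined on $D_{5/32}$. There, the difference $\Psi_z - e^{Z(z)}$ is holomorphic in $z$, bounded by $1$, and vanishes to order $N$. We conclude with Schwarz's lemma.
\end{proof}

\section{Estimates for tree integrals} \label{sec:trees}

\subsection{Trees with drift vertices}

The function $\rho$ only involves control trees. The key estimate below shows that it controls all trees, and that drift vertices keep their factorial decay. It replaces the auxiliary system of \cite[Section 7.1]{BLM}, which is specific to $q = 1$.

\begin{proposition} \label{prop:drift}
 Let $\tau$ be a tree, with $n := n(\tau) \geq 1$ and $\nu := n_0(\tau)$. For $t \in (0,T]$,
 \begin{equation*}
  |U^\tau(t)| \leq \frac{2^n}{h_0(\tau)} \left( t^\nu \rho(t)^n + \nu t^{\nu-1} \int_0^t \rho^n \right).
 \end{equation*}
 The first term can be omitted when the root is a drift vertex.
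\end{proposition}

\begin{proof}
 Let $V$ be the set of drift vertices. For $\mathbf{s} = (s_v)_{v \in V} \in (0,t)^V$, let $\mathcal{I}(\mathbf{s})$ be the integral \eqref{eq:def-tree} taken only over the other variables. Let $\Omega$ be the set of $\mathbf{s}$ such that $s_w < s_v$ whenever $w \in V$ is a strict descendant of $v \in V$. Then $U^\tau(t) = \int_\Omega \mathcal{I}$.

 \step{Step 1: Freezing the drift times.}
 Fix $\mathbf{s} \in \Omega$. For each vertex $v$, let $m_v$ be the maximum of the $s_w$ for $w \in V \cap \tau_v$, or $0$ if this set is empty. Starting from the leaves, we define functions on $[0,t]$ by
 \begin{equation*}
  y_v(s) := \prod_w y_w(s_v) \ \text{ if } v \in V,
  \qquad
  y_v(s) := \int_{m_v}^s u_{i(v)} \prod_w y_w \ \text{ if } v \notin V,
 \end{equation*}
 where $w$ ranges over the children of $v$.

 Consider the analogue of $\mathcal{I}(\mathbf{s})$ for the tree $\tau_v$, with the constraint $s_v < s$. By induction, it equals $y_v(s)$ when $s > m_v$ and vanishes otherwise. Indeed, if $v \in V$, then $m_v = s_v$ exceeds every $m_w$. If $v \notin V$, then $m_v$ is the largest of the $m_w$. Hence $\mathcal{I}(\mathbf{s}) = y_{\mathrm{root}}(t)$.

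 \step{Step 2: Pointwise bound.}
 We claim that $y_v(s)$ is a sum of at most $2^{n(\tau_v)}$ terms of the form $\pm \prod_k U^{\theta_k}(t_k)$. Here the $\theta_k$ are control trees of total size $n(\tau_v)$, and each $t_k$ is either the variable $s$, or $0$, or one of the frozen times.

 For $v \in V$, the claim follows from the claim for the children. For $v \notin V$, expand $\prod_w y_w$ into at most $2^{n(\tau_v)-1}$ terms. In each term, let $\theta_1, \dotsc, \theta_l$ be the trees evaluated at the integration variable. By \eqref{eq:rec},
 \begin{equation*}
  \int_{m_v}^s u_{i(v)} U^{\theta_1} \dotsb U^{\theta_l} = U^\theta(s) - U^\theta(m_v),
 \end{equation*}
 where $\theta$ is obtained by attaching $\theta_1, \dotsc, \theta_l$ to a root labeled $i(v)$. So each term gives two terms of the required form, which proves the claim. Consequently,
 \begin{equation} \label{eq:pointwise}
  |\mathcal{I}(\mathbf{s})| \leq 2^n \max \Big\{ \rho(t), \max_{v \in V} \rho(s_v) \Big\}^n
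  \leq 2^n \Big( \rho(t)^n + \sum_{v \in V} \rho(s_v)^n \Big).
 \end{equation}
 When the root is in $V$, the function $y_{\mathrm{root}}$ is constant and $\rho(t)$ does not appear.

 \step{Step 3: Integration.}
 The right-hand side of \eqref{eq:pointwise} is symmetric in $\mathbf{s}$. Up to a null set, $\Omega$ is a union of some of the $\nu!$ simplices given by the orderings of the $s_v$. Its volume is $t^\nu / h_0(\tau)$, by the equality case of \eqref{eq:L1} for the forest induced on $V$. So the integral of this right-hand side over $\Omega$ is $1/h_0(\tau)$ times its integral over the cube.
\end{proof}

To combine this estimate with \eqref{eq:xi-tree}, we compare $\tau!$ with $h_0(\tau) h(\tau)$.

\begin{lemma} \label{lem:maximal}
 For every tree, $\tau! \leq e^{2|\tau|} h_0(\tau) h(\tau)$.
\end{lemma}

\begin{proof}
 Let $V$ be any set of vertices. For $\lambda \geq 1$, let $V_\lambda := \{ v \in V ;\ |\tau_v| > \lambda |V \cap \tau_v| \}$. The elements of $V_\lambda$ without a strict ancestor in $V_\lambda$ have disjoint subtrees, and these cover $V_\lambda$. Hence $|V_\lambda| \leq |\tau|/\lambda$ and
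 \begin{equation*}
  \sum_{v \in V} \ln \frac{|\tau_v|}{|V \cap \tau_v|} = \int_1^{+\infty} |V_\lambda| \frac{\dd \lambda}{\lambda} \leq |\tau|.
 \end{equation*}
 We apply this to the drift vertices and to the control vertices.
\end{proof}

\subsection{Comparison with usual norms}

A \emph{control function} is a continuous map $\omega(s,t) \geq 0$, defined for $s \leq t$, which vanishes on the diagonal and satisfies $\omega(s,s') + \omega(s',t) \leq \omega(s,t)$. A \emph{word} is a control tree in which each vertex has at most one child. Words index the usual iterated integrals.

\begin{proposition} \label{prop:compare}
 The following statements hold.
 \begin{enumerate}
  \item One has $\rho(t) \leq \|u\|_{L^1(0,t)}$. If $q = 1$, then $\rho(t) = |U(t)|$.
  \item One has $\rho(t) \leq 2 \|U_1\|_{L^\infty(0,t)} + \sum_{i \geq 2} \|u_i\|_{L^1(0,t)}$.
  \item Let $\gamma \geq 1$ and let $\omega$ be a control function. Assume that $|U^w(s,t)| \leq \omega(s,t)^{|w|/\gamma}$ for all $s \leq t$ and all words with $|w| \leq \gamma$. Then $\rho(t) \leq C_\gamma\, \omega(0,t)^{1/\gamma}$, where $C_\gamma$ only depends on $\gamma$.
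 \end{enumerate}
\end{proposition}

In the H\"older setting, the third statement also follows from the finer decay estimate of \cite{Bo}.

\begin{proof}
 The first statement follows from \eqref{eq:L1} and, when $q = 1$, from $U^\theta = U^{|\theta|}/\theta!$.

 For the second one, let $\theta$ be a control tree with $n$ vertices labeled $1$. We repeat Steps 1 and 2 of the proof of Proposition \ref{prop:drift}, with $V$ the set of the other vertices. This bounds the inner integral by $(2\|U_1\|_{L^\infty})^n \prod_{v \in V} |u_{i(v)}(s_v)|$, and it remains to integrate.

 We turn to the third statement. Below, all trees are control trees, and we write $\rho(s,t) := \sup_\theta |U^\theta(s,t)|^{1/|\theta|}$.

 \step{Step 1: Concatenation.}
 We claim that, for $s_0 \leq \dotsb \leq s_m$,
 \begin{equation} \label{eq:concat}
  \rho(s_0,s_m) \leq 2 \sup_{j, \theta} \big( m |U^\theta(s_j,s_{j+1})| \big)^{1/|\theta|}.
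 \end{equation}
 Splitting the integral \eqref{eq:def-tree} according to the set of vertices whose time exceeds $s_j$ gives
 \begin{equation*}
  U^\tau(s_0,s_{j+1}) = U^\tau(s_0,s_j) + \sum_\theta U^\theta(s_j,s_{j+1}) \prod_{v \in \partial\theta} U^{\tau_v}(s_0,s_j).
 \end{equation*}
 Here $\theta$ ranges over the connected sets of vertices containing the root, and $\partial\theta$ is the set of vertices outside $\theta$ whose parent is in $\theta$. Moreover $\sum_\theta 2^{-|\theta| - |\partial\theta|} = \frac12$. Indeed, if each vertex is kept independently with probability $\frac12$, then each summand is the probability that the root is kept and has connected component $\theta$.

 Let $\lambda$ exceed the right-hand side of \eqref{eq:concat}, so that $|U^\theta(s_j,s_{j+1})| \leq (\lambda/2)^{|\theta|}/m$. By induction on $j \leq m$, the two identities above give $|U^\tau(s_0,s_j)| \leq \frac{j}{2m} \lambda^{|\tau|}$ for all $\tau$. This proves \eqref{eq:concat}.

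 \step{Step 2: Bootstrap.}
 We replace $\omega(s,t)$ by $\omega(s,t) + \varepsilon \|u\|_{L^1(s,t)}$, and will let $\varepsilon \to 0$ at the end. By \eqref{eq:L1}, there is then a smallest finite $\Theta$ such that $\rho(s,t) \leq \Theta\, \omega(s,t)^{1/\gamma}$ for all $s \leq t$. Let $k := \lfloor \gamma \rfloor$. Since $k + 1 > \gamma$, we can fix an integer $m$ such that $m^{1/(k+1) - 1/\gamma} \leq \frac14$.

 By continuity and superadditivity, $[s,t]$ splits into $m$ intervals such that $\omega(s_j,s_{j+1}) \leq \omega(s,t)/m$. We bound the quantity $(m |U^\theta(s_j,s_{j+1})|)^{1/|\theta|}$ in two ways.
 \begin{itemize}
  \item If $|\theta| \leq k$, then $U^\theta$ is a sum of at most $|\theta|!$ word integrals. So this quantity is at most $mk\, \omega(s,t)^{1/\gamma}$.
  \item If $|\theta| > k$, it is at most $m^{1/(k+1)} \Theta\, (\omega(s,t)/m)^{1/\gamma} \leq \frac14 \Theta\, \omega(s,t)^{1/\gamma}$.
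 \end{itemize}
 By \eqref{eq:concat}, $\Theta \leq \max\{2mk, \Theta/2\}$. Hence $\Theta \leq 2mk$, which does not depend on $\varepsilon$.
\end{proof}

\begin{remark}
 Taking $\gamma = 1/\kappa$ shows that $\rho(t) \leq C_{1/\kappa} t^\kappa \|U\|_{C^\kappa}$ for $\kappa \in (\frac12,1]$. So $\rho$ is controlled by the $W^{-s,\infty}$ norm of the input for $s < \frac12$. This threshold is optimal for $q \geq 2$, by a classical lacunary example. If $U_1 + i U_2 = \sum_{k=1}^L 2^{-k/2} (e^{i 2^k t} - 1)$, then $\|U\|_{C^{1/2}}$ is bounded independently of $L$, while $\int_0^T U_1 u_2 = LT/2 + O(1)$.
\end{remark}

\begin{proposition} \label{prop:necessary}
 If $\bar\rho > 1$, there exists a polynomial normalized system whose solution starting from $0$ leaves $D_1$ during $[0,T]$.
\end{proposition}

\begin{proof}
 Choose $\theta$ and $t$ such that $|U^\theta(t)| > 1$. We use one coordinate $x_v$ for each vertex of $\theta$, and the system $\dot x_v = u_{i(v)} \prod_w x_w$, where $w$ ranges over the children of $v$. It is normalized. By \eqref{eq:rec}, $x_{\mathrm{root}}(t) = U^\theta(t)$.
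\end{proof}

Thus, if the condition $\mathcal{N}(u) \leq 1$ keeps these solutions in $D_1$ for all normalized systems, where $\mathcal{N}$ is homogeneous of degree one, then $\bar\rho \leq \mathcal{N}(u)$. In this sense, the smallness assumption on $\bar\rho$ made below is the weakest possible, up to the value of the constant.

\section{Convergence results and issues} \label{sec:conv}

\subsection{Convergence for tame Hall sets}

\begin{theorem} \label{thm:conv}
 Let $q \geq 1$ and $K \geq 8$. There exist $\eta, C > 0$, depending only on $q$ and $K$, with the following property. Consider a $K$-tame Hall set $\B$, a normalized system, $T \leq \eta$, and an input such that $\bar\rho \leq \eta$. Then \eqref{eq:summable} holds. For $p \in D_{3/8}$, the solution exists on $[0,T]$ and
 \begin{equation*}
  x(t;u,p) = \overset{\rightarrow}{\prod_{b \in \B}} e^{\xi_b(t,u) f_b} p.
 \end{equation*}
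 Moreover, for all $M \in \N$ and $t \in [0,T]$,
 \begin{equation} \label{eq:geom}
  \left| x(t;u,p) - \Pi_{\B^M}(t,u) p \right| \leq C^{M+1} \left( \rho(t)^{M+1} + \int_0^t \rho^{M+1} \right).
 \end{equation}
 If $q = 1$, $X_1$ is minimal and $M \geq 1$, the term $\rho(t)^{M+1}$ can be omitted.
\end{theorem}

\begin{proof}
 With $A$ as in Lemma \ref{lem:brackets}, we set
 \begin{equation} \label{eq:constants}
  T_0 := \frac{1}{4 e^2 A K}, \qquad C_1 := \frac{1}{T_0^2}, \qquad \eta := \frac{1}{4096\, C_1} \leq T_0.
 \end{equation}

 \step{Step 1: Bound for the coordinates.}
 This step does not use tameness. Let $b \in \B$, $n := n(b) \geq 1$ and $\nu := n_0(b)$. For $t \leq T_0$, both $t^\nu$ and $\nu t^{\nu-1}$ are at most $2^\nu T_0^{\nu - n}$. By \eqref{eq:xi-tree}, Proposition \ref{prop:drift} and Lemma \ref{lem:maximal},
 \begin{equation*}
  \alpha_b |\xi_b(t,u)| \leq h(\tau(b)) (2 e^2)^{|b|} T_0^{\nu-n} R_n(t)^n.
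 \end{equation*}
 By \eqref{eq:constants}, this can be written as
 \begin{equation} \label{eq:key}
  (2A)^{|b|} \alpha_b |\xi_b(t,u)| \leq \frac{h(\tau(b))}{K^{|b|}} \big( C_1 R_n(t) \big)^n.
 \end{equation}

 \step{Step 2: Convergence.}
 Since $\B$ is $K$-tame, \eqref{eq:key} and Lemma \ref{lem:brackets} give, for $n \geq 1$,
 \begin{equation} \label{eq:layer}
  \sum_{n(b) = n} 2^{|b|} |\xi_b(t,u)| \|f_b\| \leq \big( C_1 R_n(t) \big)^n.
 \end{equation}
 By \eqref{eq:R}, the same argument bounds this sum by $(2 C_1 \bar\rho)^n$ when each $|\xi_b|$ is replaced by its supremum over $[0,T]$. Since $\|f_0\| \leq 2$, the left-hand side of \eqref{eq:summable} is at most $4T + \sum_{n \geq 1} (2 C_1 \eta)^n \leq \frac18$. So Lemma \ref{lem:ident} applies.

 \step{Step 3: Error estimate.}
 Let $N := M+1$. By \eqref{eq:tail}, \eqref{eq:layer} and \eqref{eq:R}, the left-hand side of \eqref{eq:geom} is at most
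 \begin{equation*}
  2 \sum_{n \geq N} (C_1 R_n)^n \leq 2 (C_1 R_N)^N \sum_{k \geq 0} (C_1 \bar\rho)^k \leq (4 C_1 R_N)^N.
 \end{equation*}
 Finally, assume that $q = 1$ and $X_1$ is minimal. Then the root of $\tau(b)$ is a drift vertex as soon as $n(b) \geq 2$. By the last claim of Proposition \ref{prop:drift}, we can replace $R_n^n$ by $\int_0^t \rho^n$ for $n \geq 2$.
\end{proof}

\subsection{Rough and Brownian inputs}

A geometric $\gamma$-rough path $\mathbf{U}$ over $\R^q$ is a limit in $\gamma$-variation of smooth paths, enhanced with their iterated integrals of length at most $\gamma$. It has the control function
\begin{equation*}
 \omega(s,t) := \sum_{|w| \leq \gamma} \ \sup_{s = s_0 < \dotsb < s_m = t} \ \sum_j |U^w(s_j,s_{j+1})|^{\gamma/|w|},
\end{equation*}
where $w$ ranges over words. We use two standard facts \cite[Chapters 9, 10 and 12]{FV}. The iterated integrals of $(t,U)$, hence the $\xi_b$, are continuous functions of $\mathbf{U}$. So is the solution to \eqref{eq:syst}, for smooth compactly supported vector fields.

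\begin{corollary} \label{cor:rough}
 Let $\B$ and $\eta$ be as in Theorem \ref{thm:conv}, and consider a real normalized system. Let $\gamma \geq 1$ and let $\mathbf{U}$ be a geometric $\gamma$-rough path such that $T \leq \eta$ and $C_\gamma\, \omega(0,T)^{1/\gamma} < \eta$. Then \eqref{eq:summable} holds. For real $p \in D_{3/8}$, the solution to the rough differential equation is given on $[0,T]$ by Sussmann's product.

 In particular, for Stratonovich equations driven by Brownian motion, the product converges almost surely to the solution, up to a positive random time.
\end{corollary}

\begin{proof}
 The smooth approximations of $\mathbf{U}$ eventually satisfy the same strict inequality. By Proposition \ref{prop:compare}, Theorem \ref{thm:conv} applies to them. Their solutions stay in $D_{1/2}$, so we may cut off the vector fields outside a neighborhood of its closure. By \eqref{eq:summable} and \eqref{eq:tail}, these solutions are within $2^{-L}$ of the finite product over $|b| \leq L$. This bound and \eqref{eq:summable} pass to the limit, and we let $L \to +\infty$.

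 The Stratonovich lift of Brownian motion is almost surely a geometric $\gamma$-rough path for $2 < \gamma < 3$ \cite[Chapter 13]{FV}. Since $\omega(0,T) \to 0$ as $T \to 0$, the last claim follows.
\end{proof}

\subsection{Divergence for the Lyndon basis}

In view of \cite{LM}, one could expect the convergence in Theorem \ref{thm:conv} to hold for every Hall set. This is false, even for $q = 1$. Let $\B$ be the Lyndon Hall set with $X_0 < X_1$. Its elements are ordered lexicographically by their underlying words (see \cite{Vi} or \cite[Section 4.3]{LM}). We measure the coordinates through a development in $SL_2(\R)$, in the spirit of Hambly and Lyons \cite{HL}.

\begin{proposition} \label{prop:lyndon}
 On $\R^3$, let
 \begin{equation*}
  f_0 := e_1 \quad \text{and} \quad f_1 := (1+x_1) e_2 + \frac{x_1^2}{2(1-x_2)} e_3.
 \end{equation*}
 Let $T, \lambda > 0$ and $0 < s_1 < t_1 < \dotsb < s_k < t_k \leq T$. Let $u := \lambda \sum_{j=1}^k (-1)^{j-1} \mathbf{1}_{[s_j,t_j]}$. If $\|u\|_{L^1} > 6$, there exists a sequence of brackets $b \in \B$ along which $|e^{\xi_b(T,u) f_b} x - x| \to +\infty$, uniformly for $x \in D_{1/2}$. In particular, Sussmann's product diverges.
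\end{proposition}

For any $T > 0$, take $\lambda = 14/T$, $s_j = (2j-1)T/(2k)$ and $t_j = jT/k$. Then $\|u\|_{L^1} = 7$ and $\bar\rho = \|U\|_{L^\infty} = 7/k$. As $k \to +\infty$, $U \to 0$ in $C^\kappa$ for every $\kappa < 1$. So the $L^1$ norm in \cite[Theorem 1.1]{LM} cannot be replaced by any $W^{-s,\infty}$ norm with $s > 0$ for this basis.

\begin{proof}
 Let $c_j := \ad_{X_0}^j(X_1)$, so that $\dot\xi_{c_j}(s) = s^j u(s)/j!$. For $w \in \{0,1\}^L$, let
 \begin{equation*}
  b_w := (\dotsb((c_2, c_{w_1}), c_{w_2}), \dotsc, c_{w_L}).
 \end{equation*}

 \step{Step 1: The brackets.}
 The word of $b_w$ starts with $X_0 X_0 X_1$, so it precedes those of $c_1$ and $c_0$. Moreover, the left factor $X_0$ of $c_1$ is minimal. By induction, all the $b_w$ belong to $\B$, and $\dot\xi_{(b_w,c_j)} = \xi_{b_w} \dot\xi_{c_j}$ for $j \in \{0,1\}$.

 One computes $f_{c_1} = e_2 + x_1 (1-x_2)^{-1} e_3$ and $f_{c_2} = (1-x_2)^{-1} e_3$. If $w$ contains $\ell$ zeros, then
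 \begin{equation*}
  f_{b_w} = (-1)^L L!\, (1+x_1)^\ell (1-x_2)^{-L-1} e_3.
 \end{equation*}
 On $D_{1/2}$, the flow $e^{\xi_{b_w} f_{b_w}}$ thus moves each point by at least $\frac23 3^{-L} L!\, |\xi_{b_w}|$. It suffices to prove that $3^{-L} L!\, |\xi_{b_w}(T,u)|$ is unbounded. We assume that it is bounded.

 \step{Step 2: A generating function.}
 Let $H_0 := \left(\begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix}\right)$, $H_1 := \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ and $H(s) := H_0 + s H_1$. For $z > 0$, let $Y(s,t)$ solve $\partial_t Y = z u(t) Y H(t)$ with $Y(s,s) = \mathrm{Id}$. By Picard iteration,
 \begin{equation*}
  F(z) := \int_0^T \frac{s^2}{2} u(s) Y(s,T) \dd s
  = \sum_{L \geq 0} z^L \sum_{w \in \{0,1\}^L} \xi_{b_w}(T,u) H_{w_1} \dotsb H_{w_L}.
 \end{equation*}
 Our assumption gives $F(z) = O(e^{6z})$ as $z \to +\infty$.

 \step{Step 3: Asymptotics on one pulse.}
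 The matrix $H(s)$ has eigenvalues $\pm\mu(s)$, where $\mu(s) := \sqrt{1+s^2}$. Its unit eigenvectors are $v_+ = (\cos\vartheta, \sin\vartheta)$ and $v_- = (-\sin\vartheta, \cos\vartheta)$, where $\vartheta(s) := \frac12 \arctan s$. Let $W(s,t) := e^{-z \int_s^t |u| \mu}\, Y(s,t)$. Since $uH - |u|\mu$ is symmetric and nonpositive, $W$ has Euclidean operator norm at most $1$.

 On an interval $[s,t]$ where $u = \pm\lambda$, with $v_+$ and $v_-$ evaluated at $t$,
 \begin{equation*}
  \partial_t (W v_\mp) = -2 z \lambda \mu W v_\mp \mp \dot\vartheta W v_\pm
  \quad \text{and} \quad
  \partial_t (W v_\pm) = \pm \dot\vartheta W v_\mp.
 \end{equation*}
 The first equation gives $|W v_\mp| \leq e^{-2z\lambda(t-s)} + O(1/z)$. The second one then gives $W v_\pm = v_\pm(s) + O(1/z)$. Hence
 \begin{equation} \label{eq:adiabatic}
  W(s,t) = v_\pm(s) v_\pm(t)^\top + O\big( z^{-1} + e^{-2z\lambda(t-s)} \big).
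 \end{equation}

 \step{Step 4: Conclusion.}
 Fix $r \geq 0$. By \eqref{eq:adiabatic}, as $z \to +\infty$,
 \begin{equation*}
  W(s_1 + r/z, T) = W(s_1 + r/z, t_1) W(s_2,t_2) \dotsb W(s_k,t_k)
 \end{equation*}
 tends to a matrix $Q$ which does not depend on $r$. It is nonzero, because the scalar products of consecutive eigenvectors equal $\pm\sin(\vartheta(s_{j+1}) - \vartheta(t_j)) \neq 0$. Let $\Lambda := \int_0^T |u| \mu \geq \|u\|_{L^1} > 6$. Then
 \begin{equation*}
  z e^{-z\Lambda} F(z) = z \int_{s_1}^T \frac{s^2}{2} u(s) e^{-z \int_{s_1}^s |u|\mu}\, W(s,T) \dd s
  \longrightarrow \frac{s_1^2}{2\mu(s_1)} Q \neq 0.
 \end{equation*}
 Indeed, the part $s > t_1$ is exponentially small, and on $[s_1,t_1]$ we set $s = s_1 + r/z$ and use dominated convergence. This contradicts Step 2.
\end{proof}

\begin{remark}
 This settles the question for all Lyndon bases: convergence for small $T$ and $\bar\rho$ holds if and only if $q = 1$ and $X_1 < X_0$. That case is tame. If $X_0 < X_j$ for some $j$, we use Proposition \ref{prop:lyndon} and set the other inputs to zero. Otherwise $X_0$ is maximal, and for $q \geq 2$ there are letters $X_i < X_j$ with $i, j \geq 1$. We then let the input $u_i := 1$ play the role of the drift, and $\bar\rho$ is small by the second statement of Proposition \ref{prop:compare}.
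\end{remark}

We have only shown that tameness is sufficient, which leaves the following question.

\begin{open}
 Characterize the Hall sets for which Sussmann's product converges, for all analytic systems, as soon as $T$ and $\bar\rho$ are small.
\end{open}

\section{Refined error estimates for multi-input systems} \label{sec:errors}

At each fixed order, no assumption on the Hall set is needed, and the Magnus expansion satisfies the same bound as Sussmann's product.

\subsection{Estimates at every order}

\begin{theorem} \label{thm:errors}
 Let $q \geq 1$. There exist $\eta, C > 0$, depending only on $q$, with the following property. Consider a normalized system, $T \leq \eta$, and an input such that $\bar\rho \leq \eta$. Let $t \in [0,T]$, $p \in D_{1/8}$ and $M \geq 1$, with $(M+1) R_{M+1}(t) \leq \eta$. Set
 \begin{equation*}
  E := \big( C (M+1) \big)^{M+1} \left( \rho(t)^{M+1} + \int_0^t \rho^{M+1} \right).
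 \end{equation*}
 \begin{enumerate}
  \item For every Hall set $\B$, the product $\Pi_{\B^M}(t,u)$ converges and
  \begin{equation*}
   \left| x(t;u,p) - \Pi_{\B^M}(t,u) p \right| \leq E.
  \end{equation*}
  \item The Magnus expansion in the interaction picture satisfies
  \begin{equation*}
   \left| x(t;u,p) - e^{\ZM(t,f,u)} e^{t f_0} p \right| \leq E.
  \end{equation*}
  \item If $f_0(0) = 0$, then
  \begin{equation*}
   \left| x(t;u,0) - \ZM(t,f,u)(0) \right| \leq E + |x(t;u,0)|^{1 + \frac1M}.
  \end{equation*}
 \end{enumerate}
\end{theorem}

The third statement is a multi-input version of the representation formula of \cite[Section 8.1]{BLM}. For $q = 1$, it is shown there that the term $|U(t)|^{M+1}$ can be absorbed in the others.

\begin{proof}
 We use the constants \eqref{eq:constants} with $K = 8$, and we fix a length-compatible Hall set $\B'$. Let $N := M+1$ and $R := R_N(t)$. If this number vanishes, we let $R > 0$ be arbitrarily small instead. For a Hall set $\B$ and $z \in \C$, we set $P_\B(z) := \Pi_{\B^M}(t,zu)$. Note that $\xi_b(t,zu) = z^{n(b)} \xi_b(t,u)$.

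 \step{Step 1: Holomorphy in a large disc.}
 One always has $h(\tau) \leq n(\tau)^{n(\tau)}$. By \eqref{eq:key}, \eqref{eq:R} and Lemma \ref{lem:brackets}, for $1 \leq n \leq M$,
 \begin{equation} \label{eq:layer-z}
  \sum_{n(b) = n} |\xi_b(t,zu)| \|f_b\| \leq (2 N C_1 R |z|)^n.
 \end{equation}
 Let $z_0 := 1/(34 N C_1 R) > 1$. For $|z| < z_0$, these bounds add up to at most $\frac{1}{16}$, and $X_0$ contributes at most $2t \leq \frac{1}{16}$. By Lemma \ref{lem:prod}, $P_\B(z) p$ is defined and holomorphic for $|z| < z_0$ and $p \in D_{3/8}$, with values in $D_{1/2}$.

 \step{Step 2: Contact with the solution at $z = 0$.}
 This step is essentially the theorem of \cite{LM}. Choose $\varepsilon > 0$ such that $\varepsilon \|u\|_{L^1} \leq T_0$. By \eqref{eq:xi-tree} and \eqref{eq:L1} with $\mu = 1 + \varepsilon \sum_{i \geq 1} |u_i|$, one has $\alpha_b |\xi_b(\cdot,\varepsilon u)| \leq (2T_0)^{|b|}$. Since $4 A T_0 \leq \frac18$, Lemma \ref{lem:brackets} shows that \eqref{eq:summable} holds for the input $zu$ when $|z| \leq \varepsilon$. By Lemma \ref{lem:ident} and \eqref{eq:tail}, for these $z$ and for $p \in D_{3/8}$,
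 \begin{equation} \label{eq:contact}
  |x(t;zu,p) - P_\B(z) p| \leq (|z|/\varepsilon)^N.
 \end{equation}

 \step{Step 3: Sussmann's product.}
 The function $P_\B(z) p - P_{\B'}(z) p$ is holomorphic and bounded by $1$ for $|z| < z_0$. By \eqref{eq:contact}, it vanishes to order $N$ at $0$. By Schwarz's lemma, its value at $z = 1$ is at most $(34 N C_1 R)^N$. Theorem \ref{thm:conv} applies to $\B'$ and gives
 \begin{equation} \label{eq:ref}
  |x(t;u,p) - P_{\B'}(1) p| \leq (4 C_1 R)^N.
 \end{equation}
 The first statement follows.

 \step{Step 4: Magnus expansion.}
 Let $\Psi_z := P_{\B'}(z) \circ e^{-t f_0}$ on $D_{1/4}$. By \eqref{eq:layer}, the factor $N$ can be removed from \eqref{eq:layer-z} for $\B'$. So $\Psi_z$ is holomorphic for $|z| < 1/(34 C_1 R)$. By \eqref{eq:tail} with $J' = \{X_0\}$, it satisfies $|\Psi_z - \mathrm{Id}| \leq \beta |z|$, where $\beta := 8 C_1 R$.

 Let $Z(z) := \ZM(t,f,zu)$. By \eqref{eq:contact} and \eqref{eq:magnus-jet}, $\Psi_z = e^{Z(z)} + O(z^N)$. Thus Lemma \ref{lem:log} applies, with $z_1 = 1/(128 N C_1 R) \geq 32$. At $z = 1$ and at the point $e^{t f_0} p \in D_{5/32}$, it gives
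 \begin{equation*}
  \left| P_{\B'}(1) p - e^{\ZM(t,f,u)} e^{t f_0} p \right| \leq (1024 N C_1 R)^N.
 \end{equation*}
 Together with \eqref{eq:ref}, this proves the second statement.

 \step{Step 5: Direct representation.}
 Let $Z := Z(1)$. By Lemma \ref{lem:log}, $|Z| \leq 32 C_1 R$ on $D_{3/16}$. By Cauchy's inequality, $|DZ| \leq \delta := 512 C_1 R \leq \frac{1}{16}$ on $D_{1/8}$. Gr\"onwall's lemma gives $|e^{sZ} 0| \leq 2 |Z(0)|$ for $s \in [0,1]$. So $|e^Z 0 - Z(0)| \leq 2\delta |Z(0)|$, and therefore $|e^Z 0 - Z(0)| \leq 3\delta |e^Z 0|$.

 Write $x := x(t;u,0)$. Since $e^{t f_0} 0 = 0$, the second statement gives $|x - e^Z 0| \leq E$. Hence
 \begin{equation*}
  |x - Z(0)| \leq 2E + 3\delta |x| \leq 2E + (3\delta)^{M+1} + |x|^{1 + \frac1M},
 \end{equation*}
 by Young's inequality. We conclude by increasing $C$.
\end{proof}

\subsection{Optimality of the constant for the Magnus expansion}

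The factor $(M+1)^{M+1}$ cannot be removed from the second statement. This follows from the counter-example of \cite[Section 5.2.3]{BLM}. Take $q = 2$, $f_0 := 0$, $f_1 := e_1$ and $f_2 := (2-x_1)^{-1} e_2$, which form a normalized system. For small $z > 0$, take $u_2 := \frac{2z}{T} \mathbf{1}_{(0,T/2)}$ and $u_1 := \frac{2z}{T} \mathbf{1}_{(T/2,T)}$. Then $R_{M+1}(T) \leq 4z$.

As computed there, the term of degree $M+1$ of the Magnus series is $\frac{B_M}{M!} z^{M+1} \ad_{f_1}^M(f_2)$, where $B_M$ is the Bernoulli number. Hence
\begin{equation*}
 x(T;u,0) - e^{\ZM(T,f,u)} 0 = B_M (z/2)^{M+1} e_2 + O(z^{M+2}).
\end{equation*}
The constant in front of $R_{M+1}^{M+1}$ is thus at least $8^{-M-1} |B_M|$. For even $M \geq 2$, one has $|B_M| \geq 2\, M!/(2\pi)^M$. So this constant is at least $(c(M+1))^{M+1}$, for an absolute $c > 0$.

\end{document}
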